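\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plain]{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\tcut}{t_{\operatorname{cut}}}

\title{Optimal synthesis on Grushin spaces by direct comparison of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Albert, Borza and Gordina on the cut times and cut loci of three-dimensional $\alpha$-Grushin spaces. In the plane, minimality of a geodesic over half a period follows from the Cauchy--Schwarz and arithmetic--geometric mean inequalities. A warped product decomposition then raises the dimension one step at a time. The argument does not use conjugate points or the extended Hadamard technique, and it treats Riemannian and singular initial points together. It also proves the cut time formula $\tau=\min\{\tau_j\}$ conjectured by these authors in every dimension, and identifies the corresponding cut loci.
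\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Grushin plane}, generated by $\partial_x$ and $x\partial_y$, takes its name from the degenerate elliptic operators studied by Baouendi and Grushin \cite{Baouendi,Grushin}. Its higher-dimensional analogue, the \emph{$\alpha$-Grushin space} $\G^{n+1}_\alpha$, is $\R^{n+1}$ with the generating family
\[
X_1=\partial_{x_1},\qquad X_2=x_1^{\alpha_1}\partial_{x_2},\qquad\dots,\qquad
X_{n+1}=x_1^{\alpha_1}\cdots x_n^{\alpha_n}\partial_{x_{n+1}},
\]
where the exponents are non-negative integers. The problem of \emph{optimal synthesis} asks for the time at which each geodesic stops minimizing length, and for the set of points where this happens.

For the classical plane the answer can be found in \cite[Chapter~13]{ABB}, and for the $\alpha$-Grushin plane it is due to Borza \cite{Borza}. Albert, Borza and Gordina \cite{ABG} attached a time $\tau_j$ to each oscillating coordinate of a geodesic in $\G^{n+1}_\alpha$, and conjectured that the cut time is the smallest of these \cite[Conjecture~6.5]{ABG}. Their main theorem \cite[Theorem~7.4]{ABG} confirms this and describes the cut locus at Riemannian points of $\G^3_{(\alpha,\beta)}$. Singular points are then reached by a density argument.

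The proof in \cite{ABG} rests on the extended Hadamard technique. It requires a factorization of the Jacobian of the exponential map, a bound on conjugate times, properness, a study of the folds of several endpoint maps, and simple connectedness of the complement of the candidate cut locus. The same technique is used for Riemannian points in the later work on radial Grushin spaces \cite{Albert,AlbertBorza}. We are not aware of another proof of the three-dimensional theorem, or of an earlier proof of the conjecture for $n\geq3$.

Here we compare each geodesic directly with its competitors. The comparison has two steps.

The first step takes place in the plane. Over half a period, a geodesic travels from a line $\{x=x_0\}$ to the opposite line $\{x=-x_0\}$. We bound the length of any competitor in terms of the maximum of $|x|$ along it, and then remove this maximum by the arithmetic--geometric mean inequality. This is an adaptation of E.~Schmidt's proof of the isoperimetric inequality \cite{Schmidt}, for which see also \cite[Section~1-7]{doCarmo}. The reflection that shows loss of optimality after half a period is classical. It is used in \cite{Borza,ABG} and, together with Clairaut's integral, for surfaces of revolution \cite{BCST,Boonnam}.

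The second step views $\G^{n+1}_\alpha$ as a warped product of a line with a Grushin space $F$ of one dimension less. A geodesic is then a pair consisting of a planar geodesic and a geodesic of $F$, and it minimizes exactly when both of them do. This is the principle of \emph{fiber independence} of Alexander and Bishop \cite{AB98}, \cite[Proposition~4.5]{AB16}. Our warping function $|x_1|^{-\alpha_1}$ is infinite on a hyperplane, so we prove the version we need. A comparison with the classical plane also appears in \cite{AlbertBorza}, for singular points of radial spaces.

Induction on the dimension now gives the cut times and the cut loci. In particular, the curve $\mathcal E$ that bounds one piece of the cut locus in \cite{ABG} turns out to be a metric circle of the Grushin plane $\G^2_\beta$. No result of \cite{ABG} or \cite{Borza} is assumed.

Section~\ref{s.prelim} lists the textbook facts we use, and Section~\ref{s.ham} decomposes the geodesics and defines $\tau$. The plane is treated in Section~\ref{s.plane}. Section~\ref{s.general} determines the cut times and cut loci in all dimensions. In Section~\ref{s.three} we read off the three-dimensional theorem in the form stated in \cite{ABG}.

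\section{Preliminaries on sub-Riemannian geometry}\label{s.prelim}

Let $X_1,\dots,X_N$ be smooth bracket generating vector fields on $\R^N$. A Lipschitz curve $\gamma$ is \emph{admissible} if $\gamma'=\sum_ju_jX_j(\gamma)$ almost everywhere for some bounded measurable \emph{control} $u$. Its length $\ell(\gamma)$ is $\int|u|\,dt$ for the control of pointwise least norm, so any other control gives an upper bound for $\ell(\gamma)$. A \emph{competitor} of $\gamma$ is an admissible curve with the same endpoints, and $\gamma$ is \emph{minimizing} if no competitor is shorter. The distance $d$ is the infimum of lengths. A point is \emph{Riemannian} if the $X_j$ span the tangent space there, and \emph{singular} otherwise.

Put $H(q,p)=\frac12\sum_j\langle p,X_j(q)\rangle^2$. A \emph{normal geodesic} will always mean the projection of an integral curve of the Hamiltonian vector field $\vec H$ on the level $H=1/2$. It is smooth and has unit speed. We use three standard facts, from \cite[Theorem~3.31, Corollary~3.49 and Theorem~4.20]{ABB} respectively.
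\begin{enumerate}
\item[(F1)] The distance $d$ is finite and induces the usual topology.
\item[(F2)] If closed balls are compact, any two distinct points are joined by a unit-speed minimizer.
\item[(F3)] A unit-speed minimizer is a normal geodesic, or carries a nowhere vanishing covector that annihilates all the $X_j$. In particular, it is normal if it passes through a Riemannian point.
\end{enumerate}
The \emph{cut time} of a geodesic is
\[
\tcut(\gamma)=\sup\{T>0:\gamma|_{[0,T]}\text{ is minimizing}\}.
\]
The \emph{cut locus} $\Cut(q_0)$ consists of the points $\gamma(\tcut(\gamma))$, where $\gamma$ starts at $q_0$ and has finite cut time.

\section{Grushin spaces and their Hamiltonian flow}\label{s.ham}

\subsection{Grushin spaces}
Let $\alpha\in(\mathbb N\cup\{0\})^n$ and $J=\{j:\alpha_j\neq0\}$. Write $X_j=\xi_j\partial_{x_j}$ with $\xi_j=\prod_{i<j}x_i^{\alpha_i}$. For $n=0$ the space is the Euclidean line. On curves of bounded length from a fixed point, the coordinates $x_1,x_2,\dots$ are bounded one after another. Closed balls are therefore compact, and (F2) applies.

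\begin{lemma}\label{l.normal}
Every unit-speed minimizer $\gamma$ in $\G^{n+1}_\alpha$ is a normal geodesic.
\end{lemma}

\begin{proof}
Let $k$ be the largest index for which $\xi_k$ does not vanish identically on $\gamma$. The coordinates after $x_k$ are constant on $\gamma$. The first $k$ coordinates form a unit-speed minimizer of $\G^k_{(\alpha_1,\dots,\alpha_{k-1})}$, since a shorter competitor could be completed by the same constants. This minimizer passes through a Riemannian point, namely any point where $\xi_k\ne0$, so it is normal by (F3). Setting $p_j=0$ for $j>k$ extends its Hamiltonian lift to one of $\gamma$.
\end{proof}

Normal geodesics are real analytic here, so every locally minimizing unit-speed curve is a single normal geodesic. From now on we simply say \emph{geodesic}.

\subsection{Geodesics in the plane}
We use coordinates $(x,s)$ on $\G^2_a$. A geodesic $\sigma=(x,s)$ from $(x_0,0)$ is a solution of
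\begin{equation}\label{e.plane}
x''=-aR^2x^{2a-1},\qquad s'=Rx^{2a},\qquad (x')^2+R^2x^{2a}=1,
\end{equation}
where the constant $R$ is the momentum dual to $s$. We call $\sigma$ \emph{rising} if $R>0$. For $a=0$ the plane is Euclidean and $\sigma$ is a line.

Let $a\geq1$. The generalized sine $\sin_a$ solves $f''=-af^{2a-1}$ with $f(0)=0$ and $f'(0)=1$, and $\cos_a$ denotes its derivative. Conservation of energy gives $\cos_a^2+\sin_a^{2a}=1$. Hence $\sin_a$ increases from $-1$ to $1$ on $[-\pi_a/2,\pi_a/2]$ and satisfies $\sin_a(t+\pi_a)=-\sin_a(t)$, where
\[
\pi_a=\int_{-1}^1\frac{dr}{\sqrt{1-r^{2a}}}.
\]
Set $\kappa_a=\pi_a/(a+1)$. Integrating $(\sin_a\cos_a)'=1-(a+1)\sin_a^{2a}$, we find
\begin{equation}\label{e.integrals}
\int_t^{t+\pi_a}\sin_a^{2a}=\kappa_a,\qquad
\int_{-1}^1\sqrt{1-r^{2a}}\,dr=\int_{-\pi_a/2}^{\pi_a/2}\cos_a^2=a\kappa_a .
\end{equation}

A rising geodesic has $x(t)=A\sin_a(t/A+\phi)$ for some phase $\phi$, with \emph{amplitude} $A=R^{-1/a}$. By \eqref{e.integrals},
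\begin{equation}\label{e.half}
x(t+\pi_aA)=-x(t),\qquad s(t+\pi_aA)=s(t)+\kappa_aA^{a+1}.
\end{equation}
The last equation of \eqref{e.plane} shows that the possible amplitudes are exactly the positive numbers $A\geq|x_0|$, and that $A=|x_0|$ if and only if $x'(0)=0$.

For every $a\geq0$, the coordinate $s$ of a rising geodesic is an increasing homeomorphism of $\R$ whose derivative has only isolated zeros. We put $s(\infty)=\infty$.

\subsection{Splitting Hamilton's equations}\label{ss.split}
Let $n\geq1$ and $a=\alpha_1$. Let $F=\G^n_{(\alpha_2,\dots,\alpha_n)}$, with coordinates numbered from $2$ to $n+1$, and write points of $\G^{n+1}_\alpha$ as $(x,\zeta)\in\R\times F$. The generating fields are $\partial_x$ and $x^a$ times those of $F$. Define $R_j\geq0$ by
\[
R_{n+1}=|p_{n+1}|,\qquad R_j^2=p_j^2+x_j^{2\alpha_j}R_{j+1}^2\quad(j\le n),
\]
so that $2H=R_1^2$ and $2H_F=R_2^2$. With $\bar p=(p_2,\dots,p_{n+1})$, Hamilton's equations read
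\[
x'=p_1,\qquad p_1'=-aR_2^2x^{2a-1},\qquad (\zeta,\bar p)'=x^{2a}\vec H_F(\zeta,\bar p).
\]
Thus $(\zeta,\bar p)$ follows the flow of $H_F$ up to a change of time. By induction, all the $R_j$ are constant and the flow is complete. Put $R=R_2$. A geodesic $\gamma$ from $q_0=(x_0,\zeta_0)$ is of one of two kinds.

If $R=0$, then $\gamma$ is a \emph{horizontal line} $(x_0\pm t,\zeta_0)$. If $R>0$, then
\begin{equation}\label{e.split}
\gamma(t)=\bigl(x(t),c(s(t))\bigr),
\end{equation}
where $\sigma=(x,s)$ is a rising geodesic of $\G^2_a$ from $(x_0,0)$ with momentum $R$, and $c$ is the geodesic of $F$ from $\zeta_0$ with initial covector $\bar p(0)/R$. Conversely, every such pair $(\sigma,c)$ defines a geodesic by \eqref{e.split}.

\begin{definition}\label{d.tau}
For $j\in J$, let $\omega_j=(R_j^{\alpha_j-1}R_{j+1})^{1/\alpha_j}$ if $R_j>0$, and $\omega_j=0$ otherwise. Set
\[
\tau_j=\inf\Bigl\{t>0:\ \omega_j\int_0^t\xi_j^2(\gamma(r))\,dr=\pi_{\alpha_j}\Bigr\},
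\]
with $\inf\emptyset=\infty$. Let $\tau_j=\infty$ for $j\notin J$, and let $\tau=\min_j\tau_j$, which is $\infty$ when $n=0$.
\end{definition}

Our $\omega_j$ is the absolute value of the frequency used in \cite{ABG}, so these are the times defined there.

On a horizontal line $\tau=\infty$. Indeed $\omega_1=0$ if $a\ge1$, and for $j\geq2$ we have $\xi_j^2R_j^2\leq\xi_2^2R_2^2=0$, so that $\omega_j\xi_j^2\equiv0$.

Now let $\gamma$ be given by \eqref{e.split}, and put $\bar\tau=\min_{j\geq2}\tau_j$, so that $\tau=\min\{\tau_1,\bar\tau\}$. For $j\geq2$, the frequency $\omega_j$ of $\gamma$ is $R$ times that of $c$, and $\xi_j$ is $x^a$ times the corresponding coefficient on $F$. The substitution $ds=Rx^{2a}dt$ therefore gives $s(\tau_j(\gamma))=\tau_j(c)$. Since also $R_1=1$, we obtain
\begin{equation}\label{e.recursion}
s(\bar\tau)=\tau(c),\qquad
\tau_1=\begin{cases}\pi_aA,&a\geq1,\\ \infty,&a=0.\end{cases}
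\end{equation}

\section{Cut times in the Grushin plane}\label{s.plane}

The following inequality is the only estimate in the paper.

\begin{lemma}\label{l.key}
Let $a\geq1$, $x_0\in\R$ and $A>0$. Every admissible curve in $\G^2_a$ from $(x_0,0)$ to $(-x_0,\kappa_aA^{a+1})$ has length at least $\pi_aA$.
\end{lemma}

\begin{proof}
Let $(x,s)$ be the curve and $u$ its minimal control, so that $x'=u_1$ and $s'=x^au_2$. Let $m=\max|x|$, which is positive because $s$ is not constant. On $[-m,m]$ define the odd function
\[
W(r)=\int_0^r\sqrt{1-(\rho/m)^{2a}}\,d\rho .
\]
The vector $\bigl(W'(x),(x/m)^a\bigr)$ has norm one, so the Cauchy--Schwarz inequality gives
\[
|u|\geq W'(x)\,|u_1|+(x/m)^au_2=|(W\circ x)'|+\frac{s'}{m^a}.
\]
The function $W\circ x$ starts at $W(x_0)$, ends at $-W(x_0)$, and takes one of the values $\pm W(m)$. Its total variation is thus at least
\[
|W(m)-W(x_0)|+|W(m)+W(x_0)|\geq2W(m)=a\kappa_am,
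\]
where the equality comes from \eqref{e.integrals}. Integrating, and applying the arithmetic--geometric mean inequality to $a+1$ terms, we get
\[
\ell\geq\kappa_a\Bigl(am+\frac{A^{a+1}}{m^a}\Bigr)\geq(a+1)\kappa_aA=\pi_aA.\qedhere
\]
\end{proof}

\begin{proposition}\label{p.plane}
A rising geodesic $\sigma$ of $\G^2_a$ is minimizing on $[0,T]$ if and only if $T\leq\tau_1$.
\end{proposition}

\begin{proof}
The Euclidean case $a=0$ is clear, so let $a\geq1$ and $\tau_1=\pi_aA$. By \eqref{e.half} and Lemma~\ref{l.key}, $\sigma$ is minimizing on $[0,\tau_1]$, and hence on every subinterval.

Let $T>\tau_1$. The zeros of $x$ and $x'$ are isolated, so there is $t_0\in(0,T-\tau_1)$ with $x(t_0)x'(t_0)\neq0$. On $[t_0,t_0+\tau_1]$, replace $\sigma$ by the reflected arc
\[
t\longmapsto\bigl(x(2t_0-t),\ 2s(t_0)-s(2t_0-t)\bigr).
\]
This arc has unit speed, and by \eqref{e.half} it has the same endpoints as the arc it replaces. We obtain a competitor of length $T$ whose first velocity component jumps from $x'(t_0)$ to $-x'(t_0)$ at the Riemannian point $\sigma(t_0)$. By (F3) this competitor is not minimizing, so neither is $\sigma|_{[0,T]}$.
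\end{proof}

\section{Cut times and cut loci in Grushin spaces}\label{s.general}

\subsection{Cut times}
We keep the notation of Section~\ref{ss.split}.

\begin{proposition}\label{p.fiber}
Let $\gamma=(x,c\circ s)$ be as in \eqref{e.split}, let $T>0$, and put $D=s(T)$. Then $\gamma|_{[0,T]}$ is minimizing if and only if both $\sigma|_{[0,T]}$ and $c|_{[0,D]}$ are minimizing.
\end{proposition}

\begin{proof}
Suppose both are minimizing. Let $(\tilde x,\tilde\zeta)$ be a competitor of $\gamma|_{[0,T]}$ with minimal control $(u_1,\bar u)$. Then $\tilde\zeta$ is a competitor of $c|_{[0,D]}$ with control $\tilde x^a\bar u$, so
\[
\tilde D:=\int|\tilde x|^a|\bar u|\geq D>0.
\]
The planar curve
\[
t\longmapsto\Bigl(\tilde x(t),\ \frac D{\tilde D}\int_0^t|\tilde x|^a|\bar u|\Bigr)
\]
is a competitor of $\sigma|_{[0,T]}$ with control $\bigl(u_1,\pm(D/\tilde D)|\bar u|\bigr)$. Its length is at least $T$ and at most $\ell(\tilde x,\tilde\zeta)$. Hence $\gamma|_{[0,T]}$ is minimizing.

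Suppose next that $\sigma|_{[0,T]}$ has a shorter competitor $(\tilde x,\tilde s)$, with minimal control $(u_1,u_2)$. Let $e$ be the smooth control of $c$, defined on $\R$, with $|e|=1$. Then $(\tilde x,c\circ\tilde s)$ is a competitor of $\gamma|_{[0,T]}$ with control $(u_1,u_2\,e(\tilde s))$, and so has length less than $T$.

Suppose finally that $c|_{[0,D]}$ has a shorter competitor $\tilde c$. Parametrize it on $[0,D]$ with a control $\tilde e$ of constant norm $\theta<1$. Since $s'$ has finitely many zeros in $[0,T]$, the chain rule applies almost everywhere to $\tilde c\circ s$. Thus $(x,\tilde c\circ s)$ is a competitor of $\gamma|_{[0,T]}$ with control $(x',Rx^a\tilde e(s))$. By \eqref{e.plane}, the squared norm of this control is $1-(1-\theta^2)R^2x^{2a}$, which is less than $1$ almost everywhere. Again $\gamma|_{[0,T]}$ is not minimizing.
\end{proof}

\begin{theorem}\label{t.time}
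A geodesic $\gamma$ of $\G^{n+1}_\alpha$, from any initial point, is minimizing on $[0,T]$ if and only if $T\leq\tau$. In particular,
\[
\tcut(\gamma)=\tau=\min_{j\in J}\tau_j .
\]
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. A horizontal line has $\tau=\infty$, and it minimizes for all time because $|x'|\leq|u|$ on any admissible curve. Otherwise $\gamma$ is given by \eqref{e.split}. By Propositions~\ref{p.fiber} and~\ref{p.plane} and the induction hypothesis, it is minimizing on $[0,T]$ if and only if $T\leq\tau_1$ and $s(T)\leq\tau(c)$. By \eqref{e.recursion}, this means $T\leq\min\{\tau_1,\bar\tau\}=\tau$.
\end{proof}

This proves \cite[Conjecture~6.5]{ABG}.

\subsection{Cut loci}
For $q=(x_1,\dots,x_{n+1})$, regard $q^{>j}=(x_{j+1},\dots,x_{n+1})$ as a point of the Grushin space with exponents $(\alpha_{j+1},\dots,\alpha_n)$, and let $d_j$ be the distance of that space.

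\begin{theorem}\label{t.locus}
For every $q_0=(x_1^0,\dots,x_{n+1}^0)\in\G^{n+1}_\alpha$, we have $\Cut(q_0)=\bigcup_{j\in J}C_j$, where
\[
C_j=\Bigl\{q:\ x_j=-x_j^0,\quad q^{>j}\neq q_0^{>j},\quad
d_j(q_0^{>j},q^{>j})\geq\kappa_{\alpha_j}|x_j^0|^{\alpha_j+1}\Bigr\}.
\]
\end{theorem}

\begin{proof}
For $n=0$ both sides are empty. Let $n\geq1$ and $q_0=(x_0,\zeta_0)$. Horizontal lines have no cut points, so we consider the geodesics \eqref{e.split}. By Theorem~\ref{t.time} and induction, it suffices to show that the cut points with $\tau=\tau_1$ form $C_1$ when $a\geq1$, and that those with $\tau=\bar\tau$ form $\R\times\Cut(\zeta_0)$.

Let $a\geq1$. Fix $\sigma$, with amplitude $A$, and put $D=\kappa_aA^{a+1}$. By \eqref{e.half}, $\gamma(\tau_1)=(-x_0,c(D))$. By \eqref{e.recursion}, $\tau_1\leq\bar\tau$ holds exactly when $D\le\tau(c)$, that is, when $c|_{[0,D]}$ is minimizing. Every point of $F$ at distance $D$ from $\zeta_0$ is reached by such a $c$, by (F2) and Lemma~\ref{l.normal}. Letting $c$ vary, we obtain
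\begin{equation}\label{e.sphere}
\{\gamma(\tau_1):\tau_1\leq\bar\tau\}=\{-x_0\}\times\{\zeta:d_1(\zeta_0,\zeta)=\kappa_aA^{a+1}\}.
\end{equation}
The union of these sets over the positive numbers $A\geq|x_0|$ is $C_1$.

If $\tau=\bar\tau<\infty$, the cut point is $(x(\bar\tau),c(\tau(c)))$, which lies in $\R\times\Cut(\zeta_0)$. Conversely, take $b\in\R$ and a geodesic $c$ from $\zeta_0$ with $D=\tau(c)<\infty$. Let $\sigma|_{[0,T]}$ be a unit-speed minimizer from $(x_0,0)$ to $(b,D)$ in $\G^2_a$. It is a geodesic by Lemma~\ref{l.normal}, and it is rising because $D>0$. For the geodesic defined by $(\sigma,c)$, we have $T\leq\tau_1$ by Proposition~\ref{p.plane} and $T=\bar\tau$ by \eqref{e.recursion}. Its cut point is therefore $(b,c(D))$.
\end{proof}

\section{Optimal synthesis for the three-dimensional Grushin space}\label{s.three}

Let $\alpha,\beta\geq1$ be integers, and let $q_0=(x_0,y_0,z_0)\in\G^3_{(\alpha,\beta)}$. Here $F=\G^2_\beta$, and we write $\delta(y,z)$ for the distance from $(y_0,z_0)$ to $(y,z)$ in $F$. To put Theorem~\ref{t.locus} in the form given in \cite{ABG}, we only need the shape of the circles of $F$.

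\begin{lemma}\label{l.circle}
For $r>0$, the set $\{\delta=r\}$ is a simple closed curve, and $\{\delta<r\}$ is the only bounded component of its complement.
\end{lemma}

\begin{proof}
We have $\delta(y,z_0)=|y-y_0|$, and $\delta$ is even in $z-z_0$. Multiplying the second control of a minimizer to $(y,z)$, $z\neq z_0$, by $\theta\in[0,1)$ gives a strictly shorter curve to $(y,z_0+\theta(z-z_0))$. So $\delta$ is strictly increasing in $|z-z_0|$. It is also continuous, with compact sublevel sets. Consequently
\[
\{\delta=r\}=\{(y,z):|y-y_0|\leq r,\ |z-z_0|=h(y)\}
\]
for a function $h\geq0$ that vanishes exactly at $y_0\pm r$. The graph of $h$ is compact, so $h$ is continuous and $\{\delta=r\}$ is a simple closed curve. The ball $\{\delta<r\}$ is bounded and connected, while every point of $\{\delta>r\}$ lies on a vertical ray contained in $\{\delta>r\}$.
\end{proof}

\begin{theorem}\label{t.main}
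Every geodesic of $\G^3_{(\alpha,\beta)}$ from $q_0$ has cut time $\min\{\tau_1,\tau_2\}$. Moreover $\Cut(q_0)=C_1\cup C_2$, where
\[
C_2=\Bigl\{(x,-y_0,z):\ z\neq z_0,\ |z-z_0|\geq\frac{\pi_\beta|y_0|^{\beta+1}}{\beta+1}\Bigr\}
\]
and $C_1$ is as follows.
\begin{enumerate}
\item[(i)] If $x_0\neq0$, the set
\[
\mathcal E=\{\gamma(\tau_1):\ \gamma(0)=q_0,\ p_1(0)=0,\ \tau_1\leq\tau_2\}
\]
is the simple closed curve $\{-x_0\}\times\{\delta=r\}$, where $r=\pi_\alpha|x_0|^{\alpha+1}/(\alpha+1)$. We have
\[
C_1=\{x=-x_0\}\setminus\operatorname{int}(\mathcal E),
\]
where $\operatorname{int}(\mathcal E)$ is the bounded component of $\{x=-x_0\}\setminus\mathcal E$.
\item[(ii)] If $x_0=0$, then $C_1=\{x=0\}\setminus\{q_0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The cut time is given by Theorem~\ref{t.time}. Theorem~\ref{t.locus} gives $C_2$, because $d_2$ is the Euclidean distance on the line, and it gives (ii). Let $x_0\neq0$. Then $C_1=\{-x_0\}\times\{\delta\geq r\}$. The geodesics with $p_1(0)=0$ are those whose planar part has amplitude $|x_0|$, so \eqref{e.sphere} shows that $\mathcal E=\{-x_0\}\times\{\delta=r\}$. Lemma~\ref{l.circle} completes the proof of (i).
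\end{proof}

The point $q_0$ is Riemannian when $x_0y_0\neq0$. In that case the condition $z\neq z_0$ in $C_2$ is automatic, and $C_1$ and $C_2$ are the sets $\operatorname{Cut}^*_x(q_0)$ and $\operatorname{Cut}^*_y(q_0)$ of \cite[Theorem~7.4]{ABG}. The cases with $x_0y_0=0$ give \cite[Theorem~8.3 and Corollary~8.5]{ABG}. The only difference is that for $x_0=0\neq y_0$ the formula there includes $q_0$ itself, which is not the cut point of any geodesic from $q_0$.

\begin{remark}
The distinction between separated and overlap points in \cite{ABG} played no role above, but it has a simple meaning. The least cut time of a geodesic of $F$ from $(y_0,z_0)$, $y_0\neq0$, is $\pi_\beta|y_0|$. By \eqref{e.recursion}, the inequality $\tau_1\leq\tau_2$ holds for all geodesics with $p_1(0)=0$ exactly when $r\leq\pi_\beta|y_0|$. This is the condition for $q_0$ to be separated.
\end{remark}

\end{document}
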